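# Tempris: Total Correctness for Asynchronous Multiparty Protocols in Separation Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependent separation protocols, introduced with Actris, specify message passing in programs that also use higher-order functions, mutable state and locks. The logics built on them are step-indexed and do not show that a message ever arrives. We present **Tempris**, a higher-order impredicative separation logic in which a proof shows that a program is safe, terminates under every fair scheduler, and frees all its memory. Tempris has no step-indexing, and no invariants, obligations or user-defined ghost state among its primitives. It rests on timestamps and an involutive linear negation. We prove it sound and complete: a closed program has a proof if and only if it is totally correct.

Inside the logic we derive dependent separation protocols for asynchronous multiparty channels, with delegation, recursion, subprotocols and sharing through locks. The main change to the rules of Actris is that the separating conjunction is replaced, in three places, by its De Morgan dual. Duality of protocols becomes negation and the subprotocol relation becomes entailment. On finite session types, entailment holds exactly when one type can safely replace the other.

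## 1. Introduction

A thread that waits for a message depends on another thread to send it. A specification of a message-passing program should therefore say both what the messages contain and that they arrive. This is hard to prove for realistic programs, which create threads dynamically, put closures, references and endpoints in messages, and share endpoints through locks.

Actris, by Hinrichsen, Bengtson and Krebbers [HBK22], handles these features. It gives each endpoint a *dependent separation protocol*: a session type whose messages bind logical variables and carry resources of the Iris logic [JKJ+18]. Its channels have two parties and its guarantee is partial correctness. Its authors name two directions for future work: multiparty protocols, and deadlock freedom, including in the presence of locks.

In this paper we introduce **Tempris**, which addresses both directions at once and strengthens deadlock freedom to fair termination.

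### 1.1 Liveness and message passing in separation logic

Two successors of Actris each take up one direction. Multris [HJK24] has multiparty protocols, for synchronous communication and partial correctness. LinearActris [JHK24] has deadlock and leak freedom, for binary channels without locks. Both accept a sender that diverges while its receiver waits.

The obstacle lies in the model. Protocols contain propositions, which in turn mention protocols, and this circle is broken by step-indexing. With step-indexing comes Löb induction, which proves divergent loops correct.

Logics for liveness, such as TaDA Live [DSFG21], Lilo [LLY+25] and Lawyer [NFJ+26], have the user track obligations and exclude circular waiting by an order on them. Session types based on linear logic [CP10, Wad14] give termination without this bookkeeping, but do not reason about a shared heap. We obtain their kind of guarantee in a program logic for a language with unrestricted shared memory.

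### 1.2 Tempris: From ∗ to ⅋

Consider a program that keeps both endpoints of a channel:

```
prog₁ := let (c₁,c₂) = new₂ () in recv c₁ 2; send c₂ 1 42; close c₁; close c₂
```

It deadlocks, yet rules in the style of Actris verify it, since channel creation yields `c₁ ↣ p ∗ c₂ ↣ dual p`. Tempris has the connective ⅋ of linear logic, and `P ⅋ Q` can be read as "P and Q, for different threads". Channel creation yields `c₁ ↣ p₁ ⅋ … ⅋ cₙ ↣ pₙ`. Sharing a lock also yields a ⅋, and `fork` takes a ⅋ apart. Sending and receiving keep their familiar rules.

The following program passes a reference around a ring:

```
prog₂ := let (c₁,c₂,c₃) = new₃ () in
         fork (let l = recv c₂ 1 in l ← !l + 1; send c₂ 3 l; close c₂);
         fork (let l = recv c₃ 2 in l ← !l + 1; send c₃ 1 (); close c₃);
         let l = ref 40 in send c₁ 2 l; recv c₁ 3; close c₁;
         let r = !l in free l; r
```

We describe it by the global protocol

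```
1→2 (ℓ,x)⟨ℓ⟩{ℓ ↦ x}. 2→3 ⟨ℓ⟩{ℓ ↦ x+1}. 3→1 ⟨()⟩{ℓ ↦ x+2}. end
```

Symbolic execution then proves `{emp} prog₂ {r. r = 42}`. The proof mentions no ranks, priorities or obligations. It nevertheless shows that all three threads terminate, although `recv` is implemented by busy waiting.

### 1.3 Negation and time

Two ideas make this possible. First, an assertion describes a piece of a running system, threads included. Its negation describes what that piece needs in order to finish. A protocol is the assertion that a thread will behave in a certain way, and owning the endpoint amounts to owning its negation. No ghost state has to remember the protocol, so the circle of §1.1 does not arise.

Second, every step has a timestamp chosen by an adversary. Since timestamps are finite, the schedule is fair. Since heap assertions carry timestamps, a proof may run the threads in the order that suits the protocol, whatever order the scheduler uses. The derived rules hide time.

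### 1.4 Contributions and outline

After fixing the language (§2), we make the following contributions:

- We define Tempris and state its **soundness and completeness for total correctness under fair scheduling** (§3). The theorem covers all closed programs, including those with data races and cyclic communication topologies.
- We derive **asynchronous multiparty dependent separation protocols** that guarantee termination, with global protocols and an induction rule that takes the place of Löb induction (§4).
- We derive **subprotocols** with asynchronous swapping, and show that they are precise on finite session types (§5).
- We derive **impredicative locks**, through which endpoints can be shared without losing termination or leak freedom (§6).

The derived rules are proved in §7, and soundness and completeness in §8. The proofs have not been mechanised.

## 2. Programming language semantics

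### 2.1 Syntax and operational semantics

We use HeapLang as presented in [HBK22, §2], with the additional operations `xchg` and `free`. It is an untyped call-by-value λ-calculus with recursive functions, integers, booleans, pairs, sums, locations, and

```
ref e | !e | e ← e | xchg e e | CAS e e e | free e | fork e
```

A heap is a finite map from a countably infinite set of locations to Val ∪ {†}, where † marks a freed location. Locations can be compared only for equality. A configuration is a list of threads with a heap, and a step reduces one thread.

We need only the following facts about reduction. Evaluation contexts K compose. A thread that can step is uniquely of the form K[r], where r is one of:

- a *pure* redex, which has a unique reduct;
- `ref v`, which stores v at any location outside the domain of the heap and returns that location;
- `fork e`, which returns `()` and adds the thread e;
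- an *access* to a location ℓ.

We write r : v ⇝ (z,w) if the access r, on finding the value v at ℓ, returns z and leaves w:

```
!ℓ       : v ⇝ (v,v)       ℓ ← w  : v ⇝ ((),w)
xchg ℓ w : v ⇝ (v,w)       free ℓ : v ⇝ ((),†)
CAS ℓ v′ w : v ⇝ (true,w) if v = v′, and v ⇝ (false,v) otherwise
```

A thread that is not a value and cannot step is *stuck*. In particular, an access to a freed location is stuck.

### 2.2 Total correctness

A *program* is a closed expression without locations. Its runs start with one *main* thread and the empty heap. An infinite run is *fair* if each of its threads becomes a value or takes infinitely many steps.

**Definition 2.1.** A program is *totally correct for* φ ⊆ Val if:

1. no reachable configuration has a stuck thread;
2. there is no infinite fair run;
3. in every reachable configuration whose threads are all values, the main thread's value is in φ and every allocated location holds †.

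Blocking is implemented by spinning, so (2) excludes deadlock as well as divergence.

### 2.3 Implementation of channels and locks

A session has roles 1,…,n. Each ordered pair of distinct roles has a queue, which is a linked list of write-once cells. An endpoint c of role i is a tuple containing references `c.outⱼ` and `c.inⱼ` for every j ≠ i. For all i ≠ j, the function `newₙ` allocates a cell `ref (inl ())` and two references to it, `cᵢ.outⱼ` and `cⱼ.inᵢ`. It returns (c₁,…,cₙ). The other operations are:

```
wait ℓ     := match !ℓ with inl _ ⇒ wait ℓ | inr x ⇒ free ℓ; x
send c j v := let ℓ′ = ref (inl ()) in
              let ℓ = xchg c.outⱼ ℓ′ in ℓ ← inr (v,ℓ′)
recv c j   := let (v,ℓ′) = wait (!c.inⱼ) in c.inⱼ ← ℓ′; v
close c    := for each j ≠ i: free (!c.outⱼ); free c.outⱼ; free c.inⱼ
```

Neither `send` nor `close` blocks, and the code contains no skip instructions. For locks we use the CLH queue lock [Cra93, MLH94]:

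```
newlock ()   := ref (ref (inr ()))
acquire lk   := let m = ref (inl ()) in wait (xchg lk m); m
release m    := m ← inr ()
destroy lk m := free lk; free m
```

## 3. The Tempris logic

### 3.1 Assertions and negation

*Assertions* A, B, C form a complete lattice Prop, ordered by ⊢. It carries a commutative monoid (∗, emp) for which ∗ has a right adjoint −∗. The quantifiers are meets and joins over arbitrary sets, including Prop itself. For a mathematical statement ψ, the assertion ⌜ψ⌝ is emp if ψ holds and False otherwise. We define

```
¬A := A −∗ emp          A ⅋ B := ¬(¬A ∗ ¬B)
```

and require ¬¬A ⊢ A. This is classical linear logic with its two multiplicative units identified. We use its standard laws freely. Negation is an order-reversing involution that exchanges ∀ and ∃, the connective ⅋ is commutative, associative and monotone, and

```
¬emp = emp      ¬(A ∗ B) = A −∗ ¬B      ¬(A −∗ B) = A ∗ ¬B
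A ∗ B ⊢ A ⅋ B       A ∗ (B ⅋ C) ⊢ (A ∗ B) ⅋ C
```

### 3.2 The core rules

Times are natural numbers. There are three primitive assertions.

- `ℓ ↦[t] v` gives control of ℓ from time t on. Its contents are v ∈ Val ∪ {†}.
- `snap(ℓ,t,v)` records that ℓ holds v at time t.
- `wp[t] e Φ` is the weakest precondition for a thread next scheduled at time t. The postcondition `Φ v u` receives the result v and the time u at which the thread is scheduled afterwards.

The rules are:

```
Tick       ℓ ↦[t] v ⊢ snap(ℓ,t,v) ∗ ℓ ↦[t+1] v
Drop       snap(ℓ,t,v) ⊢ emp            ℓ ↦[t] † ⊢ emp
Excl       ℓ ↦[t] v ∗ ℓ ↦[u] w ⊢ False

Wp-val     Φ v t ⊢ wp[t] v Φ
Wp-bind    wp[t] e (λv u. wp[u] K[v] Φ) ⊢ wp[t] K[e] Φ
Wp-wand    wp[t] e Φ ∗ (∀v, u≥t. Φ v u −∗ Ψ v u) ⊢ wp[t] e Ψ
Wp-pure    (∀u>t. wp[u] K[r′] Φ) ⊢ wp[t] K[r] Φ
             if r is pure with reduct r′
Wp-alloc   (∀ℓ, u>t. ℓ ↦[t] v −∗ Φ ℓ u) ⊢ wp[t] (ref v) Φ
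Wp-access  ℓ ↦[t] v ∗ (∀u>t. ℓ ↦[t] w −∗ Φ z u) ⊢ wp[t] r Φ
             if r accesses ℓ and r : v ⇝ (z,w)
Wp-peek    snap(ℓ,t,v) ∗ (∀u>t. Φ v u) ⊢ wp[t] (!ℓ) Φ     if v ≠ †
Wp-fork    (∀u,u′>t. Φ () u ⅋ wp[u′] e (λ_ _. emp)) ⊢ wp[t] (fork e) Φ
```

A *Tempris algebra* is a structure as in §3.1 with an interpretation of the three primitives that satisfies these rules. An entailment is *derivable* if it holds in every Tempris algebra. Each derivation below is uniform in the algebra and uses only the rules and ordinary mathematics, as a proof against an abstract interface in a proof assistant would.

### 3.3 Hiding time

A *proposition* P ∈ tProp is a monotone map ℕ → Prop. Assertions are regarded as constant propositions. Entailment, emp, ∗, ⅋, ∀ and ∃ are pointwise. We put

```
(P −∗ Q)(t) := ∀u≥t. P(u) −∗ Q(u)       (ℓ ↦ v)(t) := ℓ ↦[t] v
(wp e Φ)(t) := ∀u≥t. wp[u] e Φ          (since s)(t) := ⌜s ≤ t⌝
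```

The proposition ℓ ↦ v is monotone by Tick and Drop. The triple `{P} e {Φ}` means P ⊢ wp e Φ, or equivalently P(t) ⊢ wp[t] e Φ for all t. Triples can be nested in propositions as pure facts.

The usual rules of linear separation logic for values, binding, consequence, pure steps and heap operations follow directly from the core rules. The frame rule follows from Wp-wand and monotonicity of the frame. For threads we have

```
Ht-fork    if {P} e {emp}, then {P ⅋ Q} fork e {Q}
```

Indeed, for u,u′ > t we have (P ⅋ Q)(t) ⊢ P(u′) ⅋ Q(u) ⊢ wp[u′] e (λ_ _. emp) ⅋ Q(u), so Wp-fork applies. Since P ∗ Q ⊢ P ⅋ Q, the ordinary fork rule is a special case.

### 3.4 Adequacy and completeness of Tempris

**Theorem 3.1 (Soundness and completeness).** *Let e be a program and φ ⊆ Val. The triple `{emp} e {v. ⌜v ∈ φ⌝}` is derivable if and only if e is totally correct for φ.*

The proof is in §8. As for any logic of this strength, completeness is relative to the ambient mathematics.

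## 4. Multiparty dependent separation protocols

### 4.1 Proof rules for message passing

Fix n. The protocols of each role form a complete lattice, with meets written ⋀. They include

```
end          ![j] x⟨v⟩{P}. p          ?[j] x⟨v⟩{P}. p
```

The last two send to, and receive from, a peer j. The variable x binds in the value v, the proposition P and the tail p. It may range over any set, including tProp and the protocols themselves. We omit P when it is emp.

The proposition c ↣ p expresses ownership of the endpoint c. Payloads are arbitrary propositions, so they may contain endpoints and triples. The constructors are monotone in their tails, so recursive protocols are available as least and greatest fixed points μF and νF.

**Theorem 4.1 (Channels).** *There are definitions of protocols, of c ↣ p and of a predicate `consistent` for which the following are derivable:*

```
Ht-new    {emp} newₙ () {(c₁,…,cₙ). c₁ ↣ p₁ ⅋ … ⅋ cₙ ↣ pₙ}
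            if consistent(p₁,…,pₙ)
Ht-send   {c ↣ (![j] x⟨v⟩{P}. p) ∗ P[y/x]} send c j v[y/x] {c ↣ p[y/x]}
Ht-recv   {c ↣ (?[j] x⟨v⟩{P}. p)} recv c j {w. ∃x. ⌜w = v⌝ ∗ P ∗ c ↣ p}
Ht-close  {c ↣ end} close c {emp}
Ind       c ↣ νF ⊢ W, if F is monotone and, for all X,
            c ↣ X ⊢ W implies c ↣ F X ⊢ W
```

The rule Ind is used like Löb induction, but it is sound for termination. The dual of a μ-protocol is a ν-protocol. A client that follows the former proves its own termination, and the server obtains its termination from Ind, without a measure.

### 4.2 Duality and global protocols

Following multiparty session types [HYC08], a *global protocol* is a well-founded, possibly infinitely branching tree

```
G ::= end | i→j x⟨v⟩{P}. G          (i ≠ j)
```

Every projection of `end` is `end`. The projection of i→j x⟨v⟩{P}. G onto role k is

```
![j] x⟨v⟩{P}. (G↾i)   if k = i
?[i] x⟨v⟩{P}. (G↾j)   if k = j
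⋀ₓ (G↾k)              otherwise
```

A third party must thus be ready for every x. It learns x at a later receive through the law

```
⋀_y ?[j] x⟨v⟩{P}. p  =  ?[j] (y,x)⟨v⟩{P}. p
```

**Theorem 4.2 (Consistency).**

1. *The projections of every global protocol are consistent.*
2. *For n = 2 there is an order-reversing involution `dual` such that p and dual p are consistent. It fixes `end`, exchanges sends with receives, and exchanges μ with ν.*

In prog₂, role 3 gets the protocol `?[2] (ℓ,x)⟨ℓ⟩{ℓ ↦ x+1}. ![1] ⟨()⟩{ℓ ↦ x+2}. end`. The proof of prog₂ consists of Ht-new, two uses of Ht-fork, and symbolic execution of each thread.

## 5. Subprotocols

### 5.1 The subprotocol relation

As in Actris 2.0, p ⊑ q says that the owner of an endpoint with protocol p may follow q instead.

**Theorem 5.1 (Subprotocols).** *There is a reflexive and transitive assertion p ⊑ q with the following derivable properties.*

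1. *c ↣ p ∗ (p ⊑ q) ⊢ c ↣ q. If emp ⊢ p ⊑ q, then replacing p by q preserves consistency.*
2. *If A ∗ Q ⊢ ∃x. ⌜v = w⌝ ∗ P ∗ (p ⊑ q) for every y, then A ⊢ (![j] x⟨v⟩{P}. p) ⊑ (![j] y⟨w⟩{Q}. q).*
3. *If A ∗ P ⊢ ∃y. ⌜v = w⌝ ∗ Q ∗ (p ⊑ q) for every x, then A ⊢ (?[j] x⟨v⟩{P}. p) ⊑ (?[j] y⟨w⟩{Q}. q).*
4. *Let α and β be prefixes, neither of which mentions the other's variable. If α is a receive and β is a send, then emp ⊢ α.β.p ⊑ β.α.p. If they have the same direction and different peers, then α.β.p = β.α.p.*

For example, take the mapper of [HBK22, §6.2], with both sides closing their endpoints at the end. Its client has the protocol

```
μX. ![2] b⟨b⟩. if b then ![2] (x,v)⟨v⟩{I x v}. ?[2] w⟨w⟩{I′ (f x) w}. X
               else end
```

The client unfolds this once for each list element, selects `true` by (2), and moves all its sends ahead of its receives by (2)–(4). The service follows the dual protocol and is verified by Ind. Given a triple for the mapped function, we obtain total correctness.

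In (2) and (3), only an assertion A is carried to the tail, whereas Actris 2.0 can carry any proposition. Some restriction is necessary with three parties. Carrying P = ℓ ↦ 1 from a receive to a send, and then swapping, would give

```
?[1]⟨()⟩{P}. ![3]⟨()⟩{P}. end  ⊑  ?[1]⟨()⟩. ![3]⟨()⟩. end
                               ⊑  ![3]⟨()⟩. ?[1]⟨()⟩. end
```

Role 3 could then receive P and read ℓ before role 1 had stored 1 in it.

### 5.2 Formal correspondence to session types

A *finite session type* is a finite protocol built from `end`, `![j] (m∈L)⟨m⟩. Tₘ` and `?[j] (m∈L)⟨m⟩. Tₘ`, where each L is a nonempty finite set of integers.

A *system* of n such types runs over initially empty FIFO queues, one for each ordered pair of roles. A send appends any m ∈ L. A receive removes the head of its queue, provided the head is in L. The system is *correct* if every maximal run finishes with all types `end` and all queues empty.

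**Theorem 5.2 (Preciseness).**

1. *Consistency of a system of finite session types is derivable if and only if the system is correct.*
2. *Let S and T be finite session types for role i, and suppose some role k ≠ i occurs in neither. Then emp ⊢ T ⊑ S is derivable if and only if replacing T by S preserves the correctness of every system.*

## 6. Manifest sharing via locks

Let (M, ·, ε) be a commutative monoid in which a·b = ε implies a = b = ε. Let R : M → tProp be arbitrary. Each user of a lock holds a *contribution* in M, as in subjective auxiliary state [LN13]. The lock protects R of the product of all contributions.

**Theorem 6.1 (Locks).** *There are propositions `lock` and `locked` for which the following are derivable:*

```
Ht-newlock  {R a} newlock () {lk. lock(lk,a)}                      a ≠ ε
Ht-acquire  {lock(lk,a)} acquire lk {m. ∃b. R(a·b) ∗ locked(lk,m,b)}  a ≠ ε
Ht-release  {locked(lk,m,b) ∗ R(a′·b)} release m {lock(lk,a′)}     a′·b ≠ ε
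Ht-destroy  {locked(lk,m,ε)} destroy lk m {emp}
Lock-share  lock(lk,a·b) ⊢ lock(lk,a) ⅋ lock(lk,b)
Lock-drop   lock(lk,ε) ⊢ emp
```

The invariant R may contain endpoints, triples and other locks, and it is obtained without a later modality.

For example, let several workers share an endpoint and each send 21, as in [HBK22, §7.1]:

```
worker := let m = acquire lk in send c 2 21;
          if !cnt = 1 then (close c; free cnt; destroy lk m)
          else (cnt ← !cnt − 1; release m)
```

Take M = (ℕ,+,0) and R k = cnt ↦ k ∗ c ↣ pₖ, where p₀ = end and pₖ₊₁ = ![2]⟨21⟩. pₖ. After acquiring the lock, a worker with contribution 1 has R(1+b). If b = 0 it uses Ht-destroy. Otherwise it uses Ht-release with a′ = 0, followed by Lock-drop. Hence `{lock(lk,1)} worker {emp}`. Lock-share and Ht-fork distribute the lock among the workers, and the receiver is verified against the dual protocol.

## 7. The model of protocols and locks

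Everything in this section is defined in an arbitrary Tempris algebra.

### 7.1 Write-once cells

A *slot* is a pair σ = (ℓ,s) of a location and a time. Define the assertion

```
Sent((ℓ,s), x, P) := ∃u≥s. (∗_{s≤t<u} snap(ℓ,t,inl ())) ∗ ℓ ↦[u] inr x ∗ P(u)
```

It says that the cell stays empty from time s until some time u, when x and P become available. As it does not depend on the current time, a receiver can own it before the write takes place.

**Lemma 7.1.** *The following triples are derivable:*

```
{since s ∗ ℓ ↦[s] inl () ∗ P}  ℓ ← inr x  {Sent((ℓ,s),x,P)}
{since s ∗ Sent((ℓ,s),x,P)}    wait ℓ     {y. ⌜y = x⌝ ∗ P}
```

*Proof.* Suppose the store is scheduled at time u ≥ s. Tick the cell from s to u, keep the snapshots, and apply Wp-access.

For `wait`, fix the witness u of Sent. For t ≥ s we show that the snapshots for [t,u), together with ℓ ↦[u] inr x and P(u), entail the weakest precondition at time t. We use induction on max(u−t, 0). Pure steps lead to the load at some time t′ ≥ t.

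If t′ < u, apply Wp-peek to the snapshot at t′. The recursive call happens at a time greater than t, so after dropping obsolete snapshots the induction hypothesis applies. If t′ ≥ u, drop the snapshots, tick the cell forward, load inr x and free the cell. Monotonicity gives P at the final time. ∎

For σ′ = (ℓ′,s′), a message in a queue is

```
Msg(σ,v,P,σ′) := Sent(σ, (v,ℓ′), P ∗ since s′)
```

By its form, Msg is monotone in P and commutes with existential quantifiers in P. Moreover, Msg(σ,v,A ∗ P,σ′) = A ∗ Msg(σ,v,P,σ′) for every assertion A. We call these the *payload laws*.

### 7.2 Protocols and channel ownership

A *position* κ of role i assigns a slot to each of the symbols !j and ?j, for j ≠ i. Positions κ₁,…,κₙ *match* if κᵢ(!j) = κⱼ(?i) for all i ≠ j. A *protocol* is any map from positions to assertions. Protocols are ordered pointwise, and we write this order as ≤. Define

```
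end κ               := emp
(![j] x⟨v⟩{P}. p) κ := ∃x,σ′. Msg(κ(!j),v,P,σ′) ∗ p κ[!j := σ′]
(?[j] x⟨v⟩{P}. p) κ := ∀x,σ′. Msg(κ(?j),v,P,σ′) −∗ p κ[?j := σ′]
p ⊑ q               := ∀κ. q κ −∗ p κ
```

The protocols p₁,…,pₙ are *consistent* if p₁κ₁ ∗ … ∗ pₙκₙ ⊢ emp for all matching positions.

Let own(c,κ) be the separating conjunction, over all peers j, of

```
c.outⱼ ↦ ℓ ∗ since s ∗ ℓ ↦[s] inl () ∗ c.inⱼ ↦ ℓ′ ∗ since s′
```

where κ(!j) = (ℓ,s) and κ(?j) = (ℓ′,s′). Finally,

```
c ↣ p := ∃κ. own(c,κ) ∗ ¬(p κ)
```

*Proof of Theorem 4.1.* For Ht-new, Wp-alloc provides a slot for every queue. We obtain matching positions and own(c₁,κ₁) ∗ … ∗ own(cₙ,κₙ). Consistency says that emp ⊢ ¬(p₁κ₁) ⅋ … ⅋ ¬(pₙκₙ). Distribute each own(cᵢ,κᵢ) into its component.

For Ht-send, the negated protocol is

```
∀x,σ′. Msg(κ(!j),v,P,σ′) −∗ ¬(p κ[!j := σ′])
```

The allocation in `send` gives a new slot σ′, and `xchg` updates `c.outⱼ`. Lemma 7.1 turns the old cell and P[y/x] into the required Msg. Supplying it gives c ↣ p[y/x].

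For Ht-recv, the negated protocol is

```
∃x,σ′. Msg(κ(?j),v,P,σ′) ∗ ¬(p κ[?j := σ′])
```

By Lemma 7.1, `wait` returns (v,ℓ′) with P ∗ since s′. Updating `c.inⱼ` restores `own` at the new position.

For Ht-close, ¬emp = emp, and `close` frees exactly the locations in own(c,κ).

For Ind, note that c ↣ X is antitone in X and turns meets into joins. Let X₀ be the meet of all X with c ↣ X ⊢ W. Then c ↣ X₀ ⊢ W, so c ↣ F X₀ ⊢ W by hypothesis. Hence X₀ ≤ F X₀, and so X₀ ≤ νF. Therefore c ↣ νF ⊢ c ↣ X₀ ⊢ W. ∎

*Proof of Theorem 4.2.* For (1) use induction on G. The case `end` is trivial. For i→j x⟨v⟩{P}. G, the sender's factor supplies x, σ′ and a message. Instantiate the receiver's factor with these and every third party's meet with x. What remains is the product of the projections of the tail, at positions that again match. The law for meets in §4.2 holds because both sides unfold to the same universal quantification.

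For (2) put (dual p) κ := ¬(p κ′), where κ′ is the position of the other role that matches κ. Consistency is A ∗ ¬A ⊢ emp. The action on constructors is given by the De Morgan laws. An order-reversing bijection exchanges least and greatest fixed points. ∎

### 7.3 The subprotocol relation

*Proof of Theorem 5.1.* Reflexivity, transitivity and (1) are immediate from the definitions.

For (2), the second protocol supplies y, σ′, a message with payload Q, and q at the next position. By the payload laws and the hypothesis, A and this message yield x, a message with payload P, and p ⊑ q. The last of these turns q into p.

For (3), assume a message with payload P. Convert it in the same way into one with payload Q, pass that to the second protocol, and use p ⊑ q.

For (4), the two prefixes read and update different entries of κ. The first claim is therefore an instance of

```
∃y. B_y ∗ (∀x. A_x −∗ C_xy)  ⊢  ∀x. A_x −∗ ∃y. B_y ∗ C_xy
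```

The second follows from commutativity of ∗ and of like quantifiers. ∎

*Proof of Theorem 5.2.* (1) Suppose the system is correct. Represent a queue m₁…mₖ by

```
Msg(σ₀,m₁,emp,σ₁) ∗ … ∗ Msg(σₖ₋₁,mₖ,emp,σₖ)
```

where σ₀ is the receiver's slot and σₖ is the sender's. Represent a state by the product of its queues and its assertions Tᵢκᵢ. We show that every reachable state entails emp, for all choices of slots, by induction on the total size of its types.

If no step is enabled, correctness makes the product emp. Otherwise choose an enabled step. For a send, eliminating the existential gives a successor state for each label. For a receive, instantiate the universal with the head message. The initial state gives consistency.

Conversely, suppose consistency is derivable and some maximal run ends badly. For each role write a thread that follows its type. It selects the labels chosen in that run, and arbitrary labels at nodes the run does not visit. It branches on received labels, gets stuck on an unexpected one, and closes its endpoint at `end`. Theorem 4.1 and Ht-fork verify the program that creates the session and starts these threads, so it is totally correct by Theorem 3.1.

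Now execute the sends and receives of the bad run one at a time, and let the finished roles close. Each unfinished role is at a receive whose queue is empty or has an unexpected head, so it spins forever or gets stuck. If no role is unfinished, an unread message is leaked. Either case contradicts Definition 2.1.

(2) If emp ⊢ T ⊑ S is derivable, replacement preserves correctness by part (1) and Theorem 5.1(1).

For the converse, let T° be T with its directions reversed, regarded as one automaton that operates the far ends of all the queues of role i. By the De Morgan laws, its assertion is ¬(T κ). The induction of part (1) applies to the pair (S,T°). If the pair is correct, it gives S κ ∗ ¬(T κ) ⊢ emp, and hence emp ⊢ T ⊑ S.

So suppose the pair has a bad maximal run. We build types Γ for the roles other than i. Role k walks along T° and sends orders, coded as integers:

- To send m on behalf of j, it orders j to send m to i.
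- To receive from a label set L on behalf of j, it orders j to receive a label in L from i and report it back.
- At `end`, it orders all roles other than i and k to stop.

Those roles obey orders. As T is finite, finitely many orders and a finite unfolding of their loops suffice.

By induction on T, cancelling each order and report against its receive, the product of the assertions of Γ entails ¬(T κ) at matching positions. So (T,Γ) is consistent, and correct by part (1).

The bad run of (S,T°) lifts to (S,Γ) by carrying out each order at once. If T° ends blocked, the role given its next order blocks on the same queue. If T° has finished, Γ stops, leaving S unfinished or a queue nonempty. In both cases we get a bad maximal run, so replacing T by S does not preserve correctness. ∎

### 7.4 Invariants and locks

We first derive shared invariants. Let J : M → tProp satisfy J ε = emp. For a family C : M × ℕ → Prop, put

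```
Step(C,a,u) := ∀b. J(a·b)(u) −∗ ∃a′. J(a′·b)(u) ∗ C(a′,u)
(F C)(a,t)  := ⌜a = ε⌝ ∨ ∃u≥t. Step(C,a,u)
```

The operator F is monotone. Its least fixed point Cl describes a client that uses the invariant finitely often, from time t on. Define inv(a)(t) := ¬Cl(a,t). This is monotone in t, because every F C is antitone in t.

**Lemma 7.2.**

1. *J a ⊢ inv(a).*
2. *inv(ε) ⊢ emp.*
3. *inv(a)(t) ⊢ ∃b. J(a·b)(t) ∗ ∀a′. (J(a′·b)(t) −∗ inv(a′)(t)).*
4. *inv(a₁·a₂) ⊢ inv(a₁) ⅋ inv(a₂).*

*Proof.* For (1), let D(a,t) := ¬(J(a)(t)). Then F D ≤ D. The first disjunct uses J ε = emp, and the second uses monotonicity of J and the instance b = ε. So Cl ≤ D.

Parts (2) and (3) are the contrapositives of emp ⊢ Cl(ε,t) and Step(Cl,a,t) ⊢ Cl(a,t).

For (4), define ordinal approximants C_α := ⋁_{α′<α} F C_α′, which eventually equal Cl. It suffices to prove

```
C_α(a₁,t) ∗ C_β(a₂,t) ⊢ Cl(a₁·a₂,t)
```

We use induction on (α,β) in the product order. Distribute ∗ over the joins. If either factor is its first disjunct, the other gives the result. Otherwise we have

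```
Step(C_α′,a₁,u₁) ∗ Step(C_β′,a₂,u₂)
```

with α′ < α, β′ < β and u₁,u₂ ≥ t. By symmetry assume u₁ ≤ u₂. Then the second factor entails C_β(a₂,u₁).

We prove Step(Cl, a₁·a₂, u₁). Given b and J(a₁·a₂·b)(u₁), instantiate the first factor with a₂·b. This yields a₁′ with J(a₁′·a₂·b)(u₁) ∗ C_α′(a₁′,u₁). The induction hypothesis for (α′,β) gives Cl(a₁′·a₂,u₁), as required. ∎

*Proof of Theorem 6.1.* Put J ε := emp, and for a ≠ ε put

```
J a := ∃ℓ,s. lk ↦ ℓ ∗ since s ∗ Sent((ℓ,s), (), R a)
```

Define lock(lk,a) := inv(a) and

```
locked(lk,m,b)(t) := ∃s ≤ u ≤ t. m ↦[s] inl () ∗ lk ↦[u] m ∗
                       ∀a′. (J(a′·b)(u) −∗ inv(a′)(u))
```

Lock-drop and Lock-share are Lemma 7.2(2) and (4).

After `newlock`, at time t, the inner cell ℓ and (R a)(t) give Sent((ℓ,t),(),R a) with no snapshots. So J a holds, and Lemma 7.2(1) applies.

In `acquire`, let m be allocated at time s and let `xchg` be scheduled at time u. Apply Lemma 7.2(3) at u. As a·b ≠ ε, we obtain lk ↦[u] ℓ and a Sent assertion for ℓ, whose slot time is at most u. The exchange returns ℓ and leaves lk ↦[u] m. By Lemma 7.1, `wait ℓ` returns with R(a·b). The remaining resources are locked(lk,m,b).

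In `release`, Lemma 7.1 yields Sent((m,s),(),R(a′·b)). Together with lk ↦[u] m and s ≤ u, this is J(a′·b)(u). The stored implication gives inv(a′)(u), which persists by monotonicity.

In `destroy`, instantiate the stored implication with a′ = ε. It needs only emp, and its result is dropped by Lemma 7.2(2). Then free lk and m. ∎

## 8. The model of Tempris

### 8.1 The phase model

Consider finite multisets of the *atoms* thread(t,e,φ), cell(ℓ,t,v) and snap(ℓ,t,v). We write + for union and 0 for the empty multiset. Each rule below rewrites a multiset to a family of *outcomes*. The family is indexed by all u,u′ > t, and for allocation also by all ℓ. Side conditions are those of §3.2.

```
done    thread(t,v,φ)                    ⇒ 0                  if v ∈ φ
pure    thread(t,K[r],φ)                 ⇒ thread(u,K[r′],φ)
alloc   thread(t,K[ref v],φ)             ⇒ thread(u,K[ℓ],φ) + cell(ℓ,t,v)
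access  thread(t,K[r],φ) + cell(ℓ,t,v)   ⇒ thread(u,K[z],φ) + cell(ℓ,t,w)
peek    thread(t,K[!ℓ],φ) + snap(ℓ,t,v)  ⇒ thread(u,K[v],φ)
fork    thread(t,K[fork e],φ)            ⇒ thread(u,K[()],φ) + thread(u′,e,Val)
tick    cell(ℓ,t,v)                      ⇒ snap(ℓ,t,v) + cell(ℓ,t+1,v)
drop    snap(ℓ,t,v) ⇒ 0        cell(ℓ,t,†) ⇒ 0
clash   cell(ℓ,t,v) + cell(ℓ,u,w)        has no outcomes
```

We call the first six *thread rules*. Let Win be the least set that contains 0 and contains N + N′ whenever some rule rewrites N and Nᵢ + N′ ∈ Win for all its outcomes Nᵢ. One can think of a game in which the prover picks rules and an opponent picks outcomes.

For a set X of multisets, put X^⊥ := {N | N + N′ ∈ Win for all N′ ∈ X}. We use the standard facts of phase semantics [Gir87]. The sets with X = X^⊥⊥ form a complete lattice under inclusion. The product X ∗ Y := (X+Y)^⊥⊥ is commutative and associative, has the unit emp := {0}^⊥⊥, and has a right adjoint. Moreover, X^⊥ = X −∗ Win.

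Write [N] := {N}^⊥⊥. Then [N+N′] = [N] ∗ [N′]. Interpret ℓ ↦[t] v as [cell(ℓ,t,v)], interpret snapshots likewise, and put

```
Cont(t,K,φ,Φ) := ∀v, u≥t. Φ v u −∗ ¬[thread(u,K[v],φ)]
wp[t] e Φ     := ∀K,φ. Cont(t,K,φ,Φ) −∗ ¬[thread(t,K[e],φ)]
```

**Lemma 8.1.** *This is a Tempris algebra, and emp = Win.*

*Proof.* Since 0 ∈ Win and Win = {0}^⊥, we have emp ⊆ Win. For N′ ∈ Win, the set {N | N + N′ ∈ Win} satisfies the clauses that generate Win. Hence Win + Win ⊆ Win, that is, Win ⊆ Win^⊥ = emp. So ¬X = X^⊥, and negation is involutive.

If a rule rewrites N to (Nᵢ), then ⋂ᵢ{Nᵢ}^⊥ ⊆ {N}^⊥, and so [N] ⊢ ∃i. [Nᵢ]. This gives Tick, Drop and Excl.

Wp-val and Wp-wand are immediate. Wp-bind follows by composing contexts, because Cont at time t entails Cont at every later time.

For each remaining rule we must derive emp from its premise, Cont, and the thread atom. Apply the corresponding thread rule and fix an outcome. For Wp-pure, use the premise at the new time. For Wp-alloc, Wp-access and Wp-peek, the premise gives the postcondition at the new time, and Cont cancels it against the new thread atom.

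For Wp-fork, Cont and the parent's new atom entail ¬(Φ () u). By `done`, emp entails Cont for the empty context, the set Val and the postcondition emp. So the child's atom entails ¬wp[u′] e (λ_ _. emp). The ⅋ in the premise cancels these two negations. ∎

### 8.2 Adequacy

A *timed configuration* is a finite multiset of thread atoms together with a heap. A *timed step* selects an atom thread(t,e,φ) of least time. If e is a value in φ, the atom is removed. If e can step, it does so, and the resulting threads get times greater than t, with the set Val for a forked thread. Otherwise the timed run *fails*.

A *schedule* consists of injections next, child : ℕ → ℕ with disjoint images, and an injection loc from ℕ to locations. We require next(t) > t and child(t) > t. It resolves all choices in a step at time t: the thread continues at next(t), a forked thread starts at child(t), and a new location is loc(t).

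Starting from one atom at time 0, no time is ever given to two atoms. This follows by induction on the time, since 0 has no preimage under next or child and every other time has at most one. A schedule therefore determines a timed run.

**Lemma 8.2.** *Suppose thread(0,e,φ) ∈ Win. For every schedule, the timed run from this atom and the empty heap is finite. It ends with no atoms and with † at every allocated location.*

*Proof.* Let the opponent choose outcomes according to the schedule. By induction on membership in Win, there is a finite sequence π of rewrites that ends in 0 or in a clash.

As above, π applies at most one thread rule at each time. Each location is therefore allocated at most once and never has two cell atoms. So π ends in 0, and every thread atom it creates is consumed.

The cell atoms of a location ℓ form a chain in π, starting with its allocation. Along the chain the timestamp never decreases. The contents change only through an access whose time equals the current timestamp. Thus the allocation and the accesses occur along the chain in increasing order of time.

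Let hₜ(ℓ) be the contents left by the last of them with time less than t. It is undefined if there is none. We make two observations.

1. An `access` at time t consumes cell(ℓ,t,hₜ(ℓ)). This follows from the order of the chain.
2. A `peek` at time t consumes snap(ℓ,t,hₜ(ℓ)). The snapshot came from ticking a cell with timestamp t. The allocation and the accesses before that tick have time at most t, and those after it have time greater than t. None has time t, because the thread rule at time t is this `peek`.

We now show by induction on t that, once the timed run has made its steps with times less than t:

- its heap is hₜ;
- its atoms are exactly those atoms of π with time at least t that are initial or were created by a rule with time less than t.

This holds for t = 0. If π has no thread atom with time t, nothing changes in passing to t+1. If it has one, that atom is present and least, so the timed run selects it. By uniqueness of decomposition and the two observations, the timed run makes the same step as π, with the same outcome.

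For large t no atoms remain. Every chain ends by dropping a cell with contents †, so the final heap holds only †. ∎

*Proof of soundness in Theorem 3.1.* Interpret the triple in the phase model at time 0, with the empty context. The rule `done` supplies Cont, so [thread(0,e,φ)] ⊢ emp. Hence thread(0,e,φ) ∈ Win, and Lemma 8.2 applies.

Let ρ be a run of e that is finite, or infinite and fair. We may assume that it leaves infinitely many locations unused. This is automatic if ρ is finite, and otherwise we rename locations injectively.

Give the k-th step of ρ the time 2k, counting from 0. Let next(2k) be the time of the same thread's following step, if there is one. Let child(2k) be the time of the forked thread's first step, if there is one. Let loc(2k) be the location allocated, if there is one. Complete loc with distinct unused locations. Complete next and child with distinct odd numbers that exceed their arguments and, if ρ is finite, exceed twice its length.

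If ρ is infinite and fair, a thread receives an odd time only once it is a value. The timed run, which cannot fail, then performs all the steps of ρ, interspersed with removals of values. This contradicts its finiteness and proves condition (2) of Definition 2.1.

If ρ is finite, the timed run passes through its last configuration. If all threads there are values, Lemma 8.2 gives condition (3). If some thread there is stuck, count its attempt to move as one more step of ρ when building the schedule. The timed run then selects it in that configuration and fails, which is impossible. This proves condition (1). ∎

### 8.3 Completeness

*Proof of completeness in Theorem 3.1.* Let e be totally correct for φ. Fix a Tempris algebra and a starting time t₀. Consider the timed configurations reachable from thread(t₀,e,φ) and the empty heap by arbitrary timed steps. Ties between times are now allowed. Erasing times and removals turns a sequence of timed steps into a run of e.

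*No timed step fails.* No thread is stuck, by condition (1). By conditions (1) and (2), round-robin scheduling extends any finite run to one in which all threads are values. So if the main thread is a value, that value is in φ by condition (3).

*There is no infinite sequence of timed steps.* A step at time t creates only atoms with later times, so finitely many steps have any given time. In an infinite sequence the least time would tend to infinity, and every atom would eventually be selected. Only finitely many removals can be consecutive. The erased run would thus be infinite and fair, contrary to condition (2).

We may therefore use well-founded induction along timed steps. Define

```
Th(t,e′,ψ) := ¬wp[t] e′ (λv _. ⌜v ∈ ψ⌝)
```

Taking contrapositives of the core rules gives the entailments below. The last three use Wp-bind, and the side conditions are as before.

```
Th(t,v,ψ)               ⊢ emp                        if v ∈ ψ
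Th(t,K[r],ψ)            ⊢ ∃u>t. Th(u,K[r′],ψ)
Th(t,K[ref v],ψ)        ⊢ ∃ℓ, u>t. Th(u,K[ℓ],ψ) ∗ ℓ ↦[t] v
Th(t,K[r],ψ) ∗ ℓ ↦[t] v ⊢ ∃u>t. Th(u,K[z],ψ) ∗ ℓ ↦[t] w
Th(t,K[fork e′],ψ)      ⊢ ∃u,u′>t. Th(u,K[()],ψ) ∗ Th(u′,e′,Val)
```

Let Z be a reachable timed configuration with heap h, and let t be at most the time of each of its atoms. Let ⟦Z⟧ₜ be the separating conjunction of Th for each atom and of ℓ ↦[t] h(ℓ) for each ℓ in the domain of h. We claim that ⟦Z⟧ₜ ⊢ emp.

If Z has no atoms, then h holds only † by condition (3), and Drop applies. Otherwise, use Tick and Drop to advance all cells to the least time t′ of an atom, and select such an atom. Since the step does not fail, one of the five entailments applies.

Consider each witness of its existential. If it allocates a location already in the domain of h, Excl gives False. In every other case the result is ⟦Z′⟧ₜ′ for a timed successor Z′ of Z, and the induction hypothesis applies. This proves the claim.

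For the initial configuration, the claim says Th(t₀,e,φ) ⊢ emp. As negation is involutive, emp ⊢ wp[t₀] e (λv _. ⌜v ∈ φ⌝). The algebra and t₀ were arbitrary, so the triple is derivable. ∎

## 9. Related work

### 9.1 Message passing and separation logic

The protocol notation, the send and receive rules, and the idea of subprotocols come from Actris [HBK22]. Building session channels from write-once cells follows Jacobs, Hinrichsen and Krebbers [JHK23].

LinearActris [JHK24] is the closest logic in its guarantees. It obtains deadlock and leak freedom from linearity, through a step-indexed model based on connectivity graphs. Tempris adds termination, multiparty sessions, asynchronous swapping and locks.

Multris [HJK24] introduced multiparty consistency in separation logic, and Mixtris [HQB26] adds mixed choice. Multris can transfer resources implicitly along a chain of synchronous messages. The example in §5.1 shows why we cannot allow this together with swapping. Unlike Tempris, all these logics are mechanised and can verify programs that run forever.

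### 9.2 Liveness and completeness

Ghost signals [RJ21], TaDA Live [DSFG21], Lilo [LLY+25] and Lawyer [NFJ+26] prove termination or liveness of blocking programs by means of obligations. Nola [MT25] removes the later modality from higher-order ghost state by parameterising it over a syntax of propositions. Our assertions are semantic, and we avoid higher-order ghost state altogether.

Hostert et al. [HZL+26] prove completeness of Iris-based logics. Iris's total weakest precondition requires termination under all schedules, so it does not cover the busy waiting considered here. Complete methods for fair termination of first-order programs are classical, and our times play the role of the scheduling counters of Apt and Olderog [AO83]. We know of no earlier published separation logic that is complete for fair termination of higher-order programs, nor of one that gives total correctness for dependent multiparty protocols.

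Executing timestamped events out of order is the principle of conservative distributed simulation [CM79]. Nagatomi et al. [NKK+26] use timestamps in a complete reduction of message-passing safety to Horn clauses. Hiding an index in monotone predicates is borrowed from logics for weak memory [KDD+17].

### 9.3 Session types and linear logic

The reading of duality as negation and of parallel composition as cut is due to Caires and Pfenning [CP10] and Wadler [Wad14]. Carbone et al. [CLM+16] extend it to multiparty sessions, and Lindley and Morris [LM16] to least and greatest fixed points. Messages as linear atoms appear in the work of Kobayashi and Yonezawa [KY95]. Our model is Girard's phase semantics [Gir87], which Beffara [Bef06] adapted to processes. What is new is its use, with time, as a program logic for racy shared memory.

Ghilezan et al. [GPP+21] give a precise asynchronous subtyping for multiparty session types, including recursive ones. Theorem 5.1(4) has their reorderings, and the proof of Theorem 5.2(2) follows their method of characteristic contexts. Our theorem identifies the precise relation on finite types with entailment.

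### 9.4 Endpoint sharing

Jacobs and Balzer [JB23] obtain deadlock-free locks by sharing them only at forks. Rocha and Caires [RC23] prove termination for sessions with shared linear state, using a co-contraction rule. Lock-share is the counterpart of these typing rules. Here it is a theorem about a busy-waiting implementation, with an arbitrary separation logic invariant.

## 10. Conclusion and future work

We have shown that linear negation and timestamps suffice for a sound and complete logic of fair termination, and that asynchronous multiparty protocols, subprotocols and locks can be derived in it. Several questions remain.

**Lock orders.** Our derived rules allow any communication pattern within one session, but connect different sessions and locks acyclically. Theorem 3.1 covers every other correct program, although its proof is global. Deriving modular rules for ordered locks would make such proofs practical.

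**Programs that run forever.** Tempris requires every thread to terminate, and its recursive protocols must be monotone. Liveness of reactive systems would need a winning condition on infinite plays.

**Mechanisation.** The model involves no recursive domain equation, which should ease a formalisation. Tactics for ⅋ would have to be developed.
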